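\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\osc}{osc}
\newcommand{\PP}{\mathbf P}\newcommand{\EE}{\mathbf E}
\newcommand{\cT}{\mathcal T}\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[The passage time to the infinite cluster]{The law of the passage time to the infinite cluster in 2D near-critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each site of the triangular lattice passage time 0 with probability $p>1/2$ and 1 otherwise. Let $\cT$ be the passage time from the origin to the infinite cluster of 0-time sites. We prove that, as $p\searrow1/2$,
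\[
\EE_p[s^{\cT}]\sim\mathcal A(s)\,(p-1/2)^{\pi^{-2}\arccos^2(s/2)-1/9}
\]
for all $s$ in a complex neighborhood of $[0,\infty)$. This determines every cumulant of $\cT$ up to $o(1)$ and gives a central limit theorem with explicit centering. It also gives an equivalent of $\PP_p[\cT=k]$ for all $k=O(|\log(p-1/2)|)$, including $\theta(p)\sim\mathcal A(0)(p-1/2)^{5/36}$. For all larger $k$ we show that $\log\PP_p[\cT\ge k]\sim-\pi^2k^2/(4|\log(p-1/2)|)$.

\textbf{Keywords}: first-passage percolation; near-critical percolation; local limit theorem; large deviations

\textbf{AMS 2010 Subject Classification}: 60K35, 82B43
\end{abstract}

\section{Introduction}
\subsection{The model}
Let $\mathbb T$ be the triangular lattice with site set $\mathbb V=\mathbb Z+e^{\pi i/3}\mathbb Z$. We also regard the sites as the hexagons of the dual lattice. In \textbf{Bernoulli first-passage percolation} (FPP) with law $\PP_p$, the sites are independently \textbf{open} ($t(v)=0$) with probability $p$ and \textbf{closed} ($t(v)=1$) otherwise. The \textbf{passage time} $T(A,B)$ is the least value of $\sum_{v\in\gamma}t(v)$ over paths $\gamma$ from $A$ to $B$, and a minimizing path is a \textbf{geodesic}.

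At $p=1/2$, the passage time $c_n$ from 0 to distance $n$ is of order $\log n$ \cite{CCD} and has Gaussian fluctuations \cite{KZ}. Yao \cite{Yao18} found the leading constants of its mean and variance,
\[
a_1=\frac1{2\sqrt3\pi},\qquad a_2=\frac2{3\sqrt3\pi}-\frac1{2\pi^2},
\]
and Damron, Hanson and Lam \cite{DHL} extended this to general weights. The regime $p\nearrow1/2$ is treated in \cite{CCD,Yao24}.

For $p>1/2$ there is a unique infinite open cluster $\mathcal C_\infty$. We write
\[
\cT:=T(0,\mathcal C_\infty),\qquad L:=(p-1/2)^{-4/3}.
\]
By Du, Gao, Li and Zhuang \cite{DGLZ}, $L$ is comparable to the correlation length $L(p)$. The closest earlier result is the following.

\begin{theorem}[\cite{Yao19}]\label{yao}
In the monotone coupling, the $L^1$ distance between $\cT$ at parameter $p$ and $c_{L(p)}$ at parameter $1/2$ is bounded, and so is the difference of their variances. As $p\searrow1/2$, $\EE_p[\cT]\sim a_1\log L$ and $\Var_p[\cT]\sim a_2\log L$. For some function $\eta(p)\to0$,
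\[
\frac{\cT-(1+\eta(p))a_1\log L}{\sqrt{a_2\log L}}\stackrel d\longrightarrow N(0,1).
\]
\end{theorem}

The error in the centering is here only $o(\log L)$, which may exceed the fluctuations. Whether it can be dropped is left open in \cite{Yao19}. Our aim is to describe the law of $\cT$ at all of its values as $p\searrow1/2$. The letters $c,C$ denote positive constants whose values may vary.

\subsection{Main results}
Define
\[
\lambda(s):=\frac3{4\pi^2}\arccos^2\frac s2-\frac1{12}.
\]
This function is analytic off $(-\infty,-2]$ and has negative derivative on $(-2,\infty)$. We have $\lambda(-1)=1/4$, $\lambda(0)=5/48$ and $\lambda(1)=0$. It is the nesting exponent of CLE$_6$ \cite{SSW,MWW}.

\subsubsection{The generating function}
\begin{theorem}\label{main}
There are an open set $U\subset\mathbb C$ containing $[0,\infty)$ and a zero-free analytic function $\mathcal A$ on $U$, positive on $[0,\infty)$, such that
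\[
\lim_{p\searrow1/2}L^{\lambda(s)}\,\EE_p[s^{\cT}]=\mathcal A(s)\qquad\text{locally uniformly in }s\in U.
\]
\end{theorem}

\begin{corollary}\label{cor}
The following hold as $p\searrow1/2$.
\begin{enumerate}[(i)]
\item For each $j\ge1$ there is $b_j$ such that the $j$th cumulant of $\cT$ equals $a_j\log L+b_j+o(1)$, where $a_j=-\frac{d^j}{dt^j}\lambda(e^t)|_{t=0}$. In particular,
\[
\EE_p[\cT]=a_1\log L+b_1+o(1),\qquad\Var_p[\cT]=a_2\log L+b_2+o(1).
\]
\item One may take $\eta\equiv0$ in Theorem \ref{yao}.
\item For fixed $k\ge0$,
\[
\PP_p[\cT=k]\sim\mathcal A(0)L^{-5/48}\frac1{k!}\Big(\frac{3\log L}{8\pi}\Big)^k.
\]
In particular, $\theta(p):=\PP_p[0\in\mathcal C_\infty]\sim\mathcal A(0)(p-1/2)^{5/36}$.
\item Let $k\to\infty$ with $k=O(\log L)$. Define $\sigma>0$ by $-\sigma\lambda'(\sigma)\log L=k$, and put $V=-(\sigma\partial_\sigma)^2\lambda(\sigma)\log L$. Then
\[
\PP_p[\cT=k]\sim\frac{\mathcal A(\sigma)L^{-\lambda(\sigma)}\sigma^{-k}}{\sqrt{2\pi V}}.
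\]
\end{enumerate}
\end{corollary}
Item (iii) sharpens the estimate $\theta(p)=(p-1/2)^{5/36+o(1)}$ of \cite{Kes87,SW}. Item (iv) contains a local central limit theorem.

\subsubsection{The upper tail}
The tail of the passage time to infinity for a fixed supercritical distribution on $\mathbb Z^d$ was studied in \cite{Ver}. The next result is uniform near criticality, and it covers every $k$ left out by Corollary \ref{cor}.

\begin{theorem}\label{tail}
If $p\searrow1/2$ and $k/\log L\to\infty$, at any relative speed, then
\[
\log\PP_p[\cT\ge k]\sim-\frac{\pi^2k^2}{3\log L}.
\]
\end{theorem}
This includes $k\gg L$, where a comparison with $c_L$ is impossible because $c_L=O(L)$.

\begin{remark}
We obtain neither a rate of convergence in Theorem \ref{main} nor a formula for $\mathcal A$. The argument relies on the near-critical scaling limit, which we use without a rate.
\end{remark}

Section \ref{crit} proves a critical estimate which serves as a tool. We need it for rough domains and complex $s$, so we give a proof. Section \ref{super} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{upper} that of Theorem \ref{tail}.

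Several ideas are borrowed. Lemma \ref{piv} adapts the pivotal estimate of \cite{Yao19}, and the use of chains of clusters in Lemma \ref{limit} follows \cite{Yao24}. Color switching for nested circuits appears in \cite{Yao18,Song}; see also \cite{ASYZ}. Power rates in Cardy's formula are due to \cite{MNW,BCL}, and for the exploration path to \cite{BR}. The block scheme in Lemma \ref{radius} is that of \cite{LSW}, and the test function comes from \cite{SSW}. Renewal at circuits goes back to Kesten \cite{Kes86}.

\section{Notation and preliminaries}\label{pre}
For $0<r\le R\le\infty$, let $B(r):=\{v\in\mathbb V:|v|<r\}$ and $A(r,R):=B(R)\setminus B(r)$. Thus $B(1)=\{0\}$. Let $\Delta D$ be the set of sites outside $D$ with a neighbor in $D$. A \textbf{domain} is a finite connected set of sites which contains 0 and has connected complement. We identify it with the Jordan domain formed by its hexagons. Its conformal radius at 0 is $\CR(D)$, and $\CR(\emptyset):=0$. Recall that $\CR(D)/4\le\dist(0,\partial D)\le\CR(D)$.

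For $r\ge1$, let $T_r(D)$ be the maximal number of disjoint closed circuits in $D\setminus B(r)$ surrounding $B(r)$, and put $T_{r,R}:=T_r(B(R))$. This is also the passage time across $A(r,R)$ \cite[Proposition 2.4]{Yao18}. For $p>1/2$ we have $\cT=t(0)+T_{1,\infty}$ almost surely.

Besides RSW, FKG and BK, we use the following results.
\begin{enumerate}[(i)]
\item \emph{Arms at $p=1/2$.} Let $1\le r\le R$. For $j=2,4,6$, a polychromatic $j$-arm event from radius $r$ to radius $R$ has probability at most $C(r/R)^{(j^2-1)/12}$. The probability $\alpha_4(n)$ of four alternating arms from a site to distance $n$ satisfies $\alpha_4(n)\sim Cn^{-5/4}$. See \cite[Theorems 1.2 and 1.3]{DGLZ}. For $j=2,4$, the probability of $j$ disjoint closed arms is at most $C(r/R)^{(j^2-1)/12+c}$ (\cite{BN}, \cite[Lemma 1]{Yao19}). One arm has probability at most $C(r/R)^c$. In a half-plane the one-arm exponent is $1/3$ \cite{SW}, so there the bound is $C(r/R)^{3/10}$.

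\item \emph{Near-critical estimates} \cite{Kes87,Nol}. Up to scales $O(L)$, RSW and the bounds in (i) hold for every product measure with parameters in $[1/2,p]$. Under $\PP_p$, for $d\ge L$, the probability that a closed path of diameter at least $d$ meets a given disc of radius $Kd$ is at most $C_Ke^{-cd/L}$. With probability at least $c$, an open circuit around 0 in $A(L,2L)$ is joined to infinity.

\item \emph{Scaling limit of the loops.} Orient the cluster boundaries with the open sites on the right. Compare loops by the uniform spherical distance up to reparametrization, and sets of loops by the induced Hausdorff distance. For fixed $\gamma\ge0$, the set of cluster boundaries on $\eta\mathbb T$ with parameter $1-\frac12\exp(-\gamma\eta^2/\alpha_4(1/\eta))$ converges in law as $\eta\to0$. This is \cite{CN06} for $\gamma=0$. For $\gamma>0$ it is \cite[Theorem 1.1]{Yao26}, which builds on \cite{GPS}.

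\item \emph{Rectangles.} At $p=1/2$, the maximal number of disjoint closed crossings of a quadrilateral, which equals the passage time between the other two sides, has a conformally invariant scaling limit \cite{SW,CN07,JY}. Let $\mathcal N(x)$ be the limit for a rectangle with sides $x$ and 1, the crossings joining the sides of length $x$. By RSW, $\mathcal N(x)\to\infty$ in probability as $x\to\infty$. The half-plane arm exponents \cite{SW} give
\begin{equation}\label{thin}
\lim_{x\to0}x\log\PP[\mathcal N(x)\ge j]=-\pi j(j+1)/6 .
\end{equation}
By \cite[Theorem 2 and Section 4]{JY}, applied to a half-annulus with ratio of radii $e^{\pi x}$,
\begin{equation}\label{long}
\PP[\mathcal N(x)\ge j]\le\PP[Z_1+\dots+Z_j\le\pi x],
\end{equation}
where the $Z_i$ are i.i.d.\ and $\EE[e^{-\mu Z_1}]=\sqrt3/(2\cosh(\pi\sqrt{2\mu/3-1/36}))$ for $\mu\ge0$.
\end{enumerate}

Fix $\sigma>1$. For a family $\mathcal F$ of paths, let $\nu(\mathcal F)$ be the maximal number of disjoint closed members, and set
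\[
\Phi(\mathcal F):=\sum_{j\ge0}\sigma^j\PP[\nu(\mathcal F)\ge j].
\]
Then $\EE[\sigma^\nu]\le\Phi\le\frac\sigma{\sigma-1}\EE[\sigma^\nu]$. The BK inequality gives
\begin{equation}\label{BK}
\Phi\Big(\bigcup_i\mathcal F_i\Big)\le\prod_i\Phi(\mathcal F_i),\qquad
\Phi(\mathcal F)\le\frac1{1-\sigma\PP[\nu(\mathcal F)\ge1]},
\end{equation}
the latter when the denominator is positive.

\begin{lemma}\label{mom}
Suppose all paths in $\mathcal F$ have diameter at least $d$ and meet a given disc of radius $Kd$. Then $\Phi(\mathcal F)\le C(\sigma,K)$ for every product measure with parameters at least $1/2$. Under $\PP_p$, if $d\ge L$, then $\log\Phi(\mathcal F)\le C(\sigma,K)e^{-cd/L}$. Moreover, $\EE_p[\sigma^{T_{L,\infty}}]\le C(\sigma)$.
\end{lemma}
\begin{proof}
Cover the disc by $O((K/\delta)^2)$ discs of radius $\delta d$, with $\delta$ small. If $\delta d\ge1$, the one-arm bound and \eqref{BK} give $\Phi\le2$ for the paths meeting each small disc, and we multiply these bounds. If $\delta d<1$, then $\nu$ is bounded. The second claim follows from the first, (ii) and \eqref{BK}. For the third, classify the circuits by the dyadic scale of their distance to 0.
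\end{proof}

A site is \textbf{pivotal} for a random variable if changing its state changes the variable.

\begin{lemma}\label{piv}
Consider a product measure with parameters in $[1/2,p]$, equal to $p$ outside a finite set, and let $1/2\le m\le L$. For $v\in A(r,R)\cap A(m,2m)$ there is an event $\mathcal E_v$, determined by the sites other than $v$ within distance $m/8$ of $v$, which occurs whenever $v$ is pivotal for $T_{r,R}$. These events satisfy $\sum_v\PP[\mathcal E_v]\le Cm^{3/4}$.

Likewise, in a rectangle of diameter $m$ and bounded aspect ratio, the expected number of sites pivotal for the maximal number of disjoint closed crossings is at most $Cm^{3/4}$.
\end{lemma}
\begin{proof}
For $m\le100$ take $\mathcal E_v$ to be the sure event. Otherwise, let $d$ be the minimum of $m/8$ and $\dist(v,\mathbb V\setminus A(r,R))$. If $v$ is closed and pivotal, it lies on a geodesic. The closed sites of this geodesic lie one on each of $T_{r,R}$ disjoint closed circuits. Let $\rho$ be the minimum of $d$ and the distance from $v$ to the nearest other such site.

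There are four alternating arms from $v$ to distance $\rho$, formed by the geodesic and the circuit through $v$. If $\rho<d$, two circuits give four closed arms from $\rho$ to $d$. The circuit through $v$ gives two closed arms from $d$ to $m/8$. Let $\mathcal E_v$ be the event that such arms exist for some $\rho$. Summing over dyadic $\rho$,
\[
\PP[\mathcal E_v]\le C\sum_{\rho\le d}\rho^{-5/4}(\rho/d)^{5/4+c}(d/m)^{1/4+c}\le Cd^{-5/4}(d/m)^{1/4+c}.
\]
There are $O(md)$ sites for each dyadic value of $d$, so the sum over $v$ is $O(m^{3/4})$. In a rectangle, let $d$ be the distance to the boundary, and replace the last two arms by one closed arm in a half-plane.
\end{proof}

\section{Critical regime}\label{crit}
In this section $p=1/2$. For $r\ge1$ and a domain $D$, or $D=\emptyset$, write
\[
\varrho(D):=\max\{1,\CR(D)/r\},\qquad G_s(D):=\EE[s^{T_r(D)}].
\]

\begin{proposition}\label{critical}
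Let $I\subset(-1,\infty)$ be a compact interval. There are a complex neighborhood $U_I$ of $I$, constants $c,C$, and analytic functions $\mathcal B_r$ on $U_I$, with $|\mathcal B_r|\le C$ on $U_I$ and $\mathcal B_r\ge c$ on $I$, such that
\[
|\varrho(D)^{\lambda(s)}G_s(D)-\mathcal B_r(s)|\le C\varrho(D)^{-c}
\]
for all $r\ge1$, all $D$ and all $s\in U_I$.
\end{proposition}

\subsection{Cardy's formula in arbitrary domains}
Let $n=\CR(D)$, and let $\varphi$ map $D$ conformally onto the unit disc with $\varphi(0)=0$ and $\varphi'(0)>0$. By Beurling's estimate \cite{Law}, a connected subset of $\overline D$ of diameter $d$ has an image of diameter at most $C\sqrt{d/n}$. In particular, each hexagon has an image of diameter $O(n^{-1/2})$. The next lemma is a conformal form of RSW, as in \cite{KeS}.

\begin{lemma}\label{rsw}
Let $|\zeta|=1$ and $n^{-1/2}\le\rho\le\rho'\le1$. The probability that the image of a monochromatic path in $D$ meets both $\{|w-\zeta|\le\rho\}$ and $\{|w-\zeta|\ge\rho'\}$ is at most $C(\rho/\rho')^c$.
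\end{lemma}
\begin{proof}
By independence of separated scales, it suffices to get the bound $1/2$ when $\rho'=K\rho$ for a large constant $K$. Let $d$ be the infimum of the diameters of the arcs $\varphi^{-1}\{|w-\zeta|=y\}$ over $\rho<y<K\rho$. Suppose a curve of diameter $\delta$ meets all these arcs. Each arc has length at least $d$ inside the $d$-neighborhood of the curve. The length--area inequality therefore gives $d^2\log K\le\pi^2(\delta+d)^2$. Beurling's estimate gives $\delta\ge c(K-1)^2$. Hence $\delta/(d+1)$ is large when $K$ is large. The curve meets a deterministic arc of diameter at most $d+1$, so the one-arm bound applies.
\end{proof}

For $0<y_1<y_2<y_3<2\pi$, put $\xi_i=-\cot(y_i/2)$ and
\[
\Psi(y_1,y_2,y_3):=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\int_0^{(\xi_3-\xi_2)/(\xi_3-\xi_1)}(u(1-u))^{-2/3}\,du.
\]

\begin{lemma}\label{cardy}
There is $c_0\in(0,1/2]$ with the following property. Let $a,x_1,x_2,x_3\in\partial D$ have images at mutual distances at least $1/10$, with $\varphi(x_j)=\varphi(a)e^{iy_j}$. Then a closed path in $D$ joins the counterclockwise arcs $(a,x_1)$ and $(x_2,x_3)$ with probability $\Psi(y_1,y_2,y_3)+O(n^{-c_0})$, uniformly in $D$.
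\end{lemma}
\begin{proof}
By monotonicity we may move the four points to nearby midpoints of boundary edges. Call three of them $u_1,u_2,u_3$, in counterclockwise order. We use the observable of Khristoforov and Smirnov \cite{KS}. For another mid-edge $z$, choose uniformly a set of half-edges with odd degree exactly at $u_1,u_2,u_3,z$. It consists of loops and two disjoint paths. Let $H_j(z)$ be the probability that $z$ is joined to $u_j$, and put $F=\sum_j\tau^jH_j$ with $\tau=e^{2\pi i/3}$. The following is proved in \cite{KS}.
\begin{enumerate}[(a)]
\item $\sum_z(z-v)F(z)=0$, summed over the three mid-edges at an interior vertex $v$.
\item If $z\in\partial D$, the configurations are the sets of interfaces of colorings of $D$. On the arc opposite to $u_j$ we have $H_j(z)=0$, and $H_{j\pm1}(z)$ are complementary crossing probabilities.
\item $|F(z)-F(z')|\le C\dist(z,\partial D)^{-c}$ for neighboring mid-edges.
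\end{enumerate}
Define $f(\varphi(z))$ as the value of $F$ at a mid-edge next to $z$, chosen on the same boundary arc if $z\in\partial D$. We claim that
\begin{equation}\label{holder}
|f(w)-f(\zeta)|\le C(|w-\zeta|+n^{-1/2})^c\qquad(|\zeta|=1,\ |w|\le1).
\end{equation}
Join the two corresponding mid-edges by a lattice path $S$ whose image stays within $C(|w-\zeta|+n^{-1/2})$ of $\zeta$. Symmetric difference with $S$ is a bijection between the two sets of configurations. It preserves the partner of the fourth point unless the path joining the other two points meets $S$. In that case the interfaces from all three $u_j$ reach $S$ disjointly. Two of them start at a distance at least $c$ from $\zeta$ in the disc, and between these two there is a monochromatic path of $D$. Lemma \ref{rsw} gives \eqref{holder}.

Let $\psi$ map the disc conformally onto the triangle with vertices $\tau^j$, with $\psi(\varphi(u_j))=\tau^j$. Then $1/\psi'$ is a constant multiple of $\prod_j(w-\varphi(u_j))^{2/3}$. So $V:=(f-\psi)/\psi'$ is bounded, satisfies \eqref{holder}, and vanishes at the points $\varphi(u_j)$. By (b), $f(\zeta)$ and $\psi(\zeta)$ lie on the same side of the triangle. Hence $V(\zeta)/(i\zeta)$ is real on the circle.

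By (a), away from $\partial D$ there is a function $P$, affine on the triangles of $\mathbb T$, with $P(v')-P(v)=(v'-v)F((v+v')/2)$ for neighboring sites. By (c), $dP=F\,dz+O(\dist(z,\partial D)^{-c})$. Let $g$ be smooth and supported in $\{|w|\le1-\eps\}$. On the preimage of this set, Koebe's estimates give $\dist(z,\partial D)\ge cn\eps^2$ and $|\varphi''|\le C|\varphi'|^2/\eps$. The identity $\int dP\wedge d((g\circ\varphi)\varphi')=0$ then yields
\[
\Big|\int f\,\bar\partial g\Big|\le C(n\eps^2)^{-c}\big(\|\nabla g\|_\infty+\|g\|_\infty/\eps\big).
\]
Take $g=\chi(|w|)w^m/\psi'(w)$ with $m\ge0$, where $\chi$ decreases from 1 to 0 on $[1-2\eps,1-\eps]$. Since $\int\psi\,\bar\partial g=0$, the left side equals $|\int Vw^m\bar\partial\chi|$. Use \eqref{holder} for $V$, and take for $\eps$ a small power of $1/n$. We find that the Fourier coefficient of $V$ on the circle with index $-m-1$ is $O((m+1)n^{-c})$.

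Thus the real function $V(\zeta)/(i\zeta)$ has Fourier coefficients $O(|j|n^{-c})$ for all $|j|\ge2$. Compare it with its Fej\'er mean of order a small power of $n$. It is then uniformly within $O(n^{-c})$ of a trigonometric polynomial of degree one. This polynomial is $O(n^{-c})$ at three separated points, hence everywhere. So $f-\psi=O(n^{-c})$ at the fourth point. By (b), this is Cardy's formula in Carleson's form with the stated error.
\end{proof}

\subsection{The outermost monochromatic circuit}
Let $D^*$ be the largest domain $D'$ such that $\Delta D'$ is monochromatic and contained in $D$. Put $D^*=\emptyset$ if there is none. It is the interior of the outermost monochromatic circuit around 0. The event $\{D^*=D'\}$ depends only on the sites outside $D'$ and is invariant under exchanging the colors. Also,
\begin{equation}\label{renew}
T_r(D)=T_r(D^*)+\mathbf 1\{D^*\supset B(r),\ \Delta D^*\text{ is closed}\}.
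\end{equation}
Put $X:=\log(\CR(D)/\CR(D^*))$. If $X\ge x$, there are arms of both colors from radius $Cne^{-x}$ to radius $n/8$. Hence
\begin{equation}\label{Xtail}
\PP[X\ge x]\le Ce^{-x/4},\qquad0\le x\le\log n.
\end{equation}

\begin{lemma}\label{radius}
Uniformly in $D$, in $0\le x\le\log n$ and in $s$ in a compact subset of $(-1,\infty)$,
\[
\EE[e^{\lambda(s)\min\{X,x\}}]=\frac2{1+s}+O(e^{-cx}).
\]
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(s)<1/4$. We may assume that $n$ is large. Put $h=n^{-c_0/6}$, $\eps=h^{1/8}$ and $x_0=\beta\log(1/h)$, where $\beta>0$ is a small constant. By \eqref{Xtail} it suffices to treat $x=x_0$.

\emph{Step 1: the exploration.} A \textbf{tip} is a boundary vertex which lies on exactly one hexagon of the domain. Start from any tip. In one step, reveal the hexagon $v$ at the tip, remove it, and keep the component of 0. The new boundary meets $\partial v$ in an arc. Move the tip to an end of this arc, so that the arc lies on the counterclockwise side of the tip if $v$ is closed, and on the clockwise side if $v$ is open.

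By induction, the boundary read counterclockwise from the tip consists of an arc along revealed closed hexagons, a piece of $\partial D$, and an arc along revealed open hexagons. Any of the three may be empty. Let $\vartheta^+$ and $\vartheta^-$ be $2\pi$ times the harmonic measures from 0 of the closed and the open arc.

As long as $\vartheta^\pm<2\pi$, the current domain contains $D^*$. Indeed, suppose the hexagon at the tip is in $D^*$. The other two hexagons at the tip then belong to $\Delta D^*$, so they are revealed and have the same color. This forces one of the two colored arcs to be the whole boundary.

Let $ne^{-t}$ be the current conformal radius. Let $W$ be the argument of the image of the tip under the current map $\varphi$, lifted so that its jumps are small. For a boundary point, let $y\in(0,2\pi)$ be the counterclockwise angle from the image of the tip to its image.

While $t\le x_0+1$, the conformal radius exceeds $\sqrt n$. The set removed in one step then has an image of diameter $O(h^3)$. Let $g$ be the old map composed with the inverse of the new one. Then $-\log(g(w)/w)$ is the Herglotz integral of a measure whose mass is the increment of $t$, and which lives within $O(h^3)$ of $e^{iW}$. This gives the standard one-step form of the radial Loewner equation \cite{Law}. Namely, $t$ changes by $O(h^6)$ and $W$ by $O(h^3)$. For a point with $\eps/2\le y\le2\pi-\eps/2$, the argument $W+y$ changes by $\cot(y/2)+O(h^3/\sin^2(y/2))$ times the increment of $t$.

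\emph{Step 2: blocks.} Group the steps into blocks, and let $\Delta$ denote increments over a block. A block ends as soon as $\Delta t\ge h^2$ or $|\Delta W|\ge h$. Thus $\Delta t\le2h^2$ and $|\Delta W|\le2h$. A point with $y\in[\eps,2\pi-\eps]$ at the start of a block stays on the boundary during it, and
\begin{equation}\label{loewner}
\Delta y=-\Delta W+\cot(y/2)\Delta t+O(h^3/\sin^2(y/2)).
\end{equation}
Write $\EE'$ for conditional expectation at the start of a block. Fix three boundary points with angles $(\pi/2,\pi,3\pi/2)$ or $(\pi/3,2\pi/3,\pi)$. Take the tip as the point $a$ in Lemma \ref{cardy}. A step does not change the crossing event, since a closed hexagon joins the arc $(a,x_1)$ and an open one cannot be used. So the crossing probability is a martingale, and $\EE'[\Delta\Psi]=O(h^3)$.

Put $\partial=\sum_i\partial_{y_i}$ and $\Sigma=\sum_i\cot(y_i/2)$. Direct differentiation gives
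\[
\partial\Psi=c\prod_{i<j}(\xi_j-\xi_i)^{1/3},\qquad
\partial^2\Psi=-\tfrac13\Sigma\,\partial\Psi,\qquad
\sum_i\cot(y_i/2)\,\partial_{y_i}\Psi=\Sigma\,\partial\Psi.
\]
Hence $\EE'[-\Delta W+\Sigma(\Delta t-(\Delta W)^2/6)]=O(h^3)$. The two triples have different values of $\Sigma$, so
\begin{equation}\label{BM}
\EE'[\Delta W]=O(h^3),\qquad\EE'[(\Delta W)^2-6\Delta t]=O(h^3),\qquad\EE'[\Delta t]\ge h^2/8.
\end{equation}
The last bound uses $\Delta t+(\Delta W)^2\ge h^2$.

\emph{Step 3: the reflected angles.} Stop at the end of the first block after which $t\ge x_0$ or $\max\vartheta^\pm>2\pi-\eps$. Up to this time $\vartheta^\pm<2\pi$, so $X\ge t$.

Consider $\vartheta=\vartheta^+$; the angle $\vartheta^-$ is symmetric. If $\vartheta\ge\eps$ at the start of a block, then \eqref{loewner} applies to $y=\vartheta$. If $\vartheta<\eps$, follow the point with $y=\eps$. The closed arc does not reach this point, so $\vartheta\le2\eps$ during the block. The boundary between the closed arc and this point belongs to the old boundary, and its harmonic measure can only decrease. So $\Delta\vartheta\ge\Delta y$.

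Let $\chi$ be a fixed smooth increasing function with $\chi(\vartheta)=\vartheta$ on $[0,1]$, constant on $[2,2\pi]$. By \eqref{loewner} and \eqref{BM}, in both cases
\[
\EE'[\Delta\chi(\vartheta)]\ge(c\eps^{-1}\mathbf 1_{\vartheta\le3\eps}-C)\,\EE'[\Delta t].
\]
Summing over the blocks gives
\begin{equation}\label{occ}
\EE\sum_{\rm blocks}\mathbf 1_{\vartheta\le3\eps}\,\Delta t\le C\eps(1+x_0).
\end{equation}

\emph{Step 4: the martingale.} Write $s=2\cos\pi b$, so that $b^2=1/9+4\lambda/3$, and let
\[
u(\vartheta):={}_2F_1\big(\tfrac13+b,\tfrac13-b;\tfrac56;\sin^2(\vartheta/4)\big).
\]
This function is smooth and even near 0, with $u(0)=1$. It solves $3u''+\cot(\vartheta/2)u'+\lambda u=0$. Gauss's formula gives $u(\vartheta)=s+O((2\pi-\vartheta)^{1/3})$, and $|u^{(j)}(\vartheta)|\le C(2\pi-\vartheta)^{-j}$ for $j\le3$.

Multiplying $u-1$ by a smooth cutoff, we obtain a function $\tilde u$ equal to 1 on $[0,2\eps]$ and to $u$ on $[3\eps,2\pi)$. On $[0,3\eps]$ it satisfies $|\tilde u^{(j)}|\le C\eps^{2-j}$ for $1\le j\le3$. Taylor's formula with \eqref{loewner} and \eqref{BM} gives
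\[
\EE'[\Delta(e^{\lambda t}\tilde u(\vartheta))]=e^{\lambda t}\,O(\mathbf 1_{\vartheta\le3\eps}+h\eps^{-3})\,\EE'[\Delta t].
\]
Let $\mathcal M$ be the final value of $e^{\lambda t}(\tilde u(\vartheta^+)+\tilde u(\vartheta^-))$. By \eqref{occ},
\[
\EE[\mathcal M]=2+O(e^{|\lambda|x_0}(1+x_0)\eps).
\]

Suppose we stop with $t<x_0$, say with $\vartheta^+>2\pi-\eps$. Then $\vartheta^-<\eps$ and $\mathcal M=e^{\lambda t}(1+s+O(\eps^{1/3}))$. By Lemma \ref{rsw}, with conditional probability $1-O(\eps^c)$ no open path leads from the non-closed part of the boundary to distance $\sqrt\eps$ from the tip, measured in the disc. A closed path then cuts this part off and completes a closed circuit, so $X=t+O(\sqrt\eps)$.

The event that we stop with $t\ge x_0$ has probability $O(e^{-x_0/4})$ by \eqref{Xtail}, and on it $\mathcal M=O(e^{\lambda x_0})$. Altogether,
\[
(1+s)\,\EE[e^{\lambda\min\{X,x_0\}}]=2+O\big(e^{|\lambda|x_0}(1+x_0)\eps^c+e^{(\lambda-1/4)x_0}\big).
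\]
For small $\beta$ the error is $O(e^{-cx_0})$.
\end{proof}

\subsection{Proof of Proposition \ref{critical}}
Let $D_0=D$ and $D_{j+1}=D_j^*$, and let $\ell$ be the first $j$ with $D_j\not\supset B(r)$. These domains form a Markov chain. Given the chain, the colors of $\Delta D_1,\dots,\Delta D_{\ell-1}$ are independent and fair. Put $\kappa=(1+s)/2$. By \eqref{renew}, $G_s(D)=\EE[\kappa^{\ell-1}]$ when $D\supset B(r)$. In particular,
\begin{equation}\label{abs}
|G_s(D)|\le G_{s'}(D)\qquad\text{for }s\in\mathbb C\text{ and real }s'\ge|1+s|-1.
\end{equation}
Now let $s\in I$, $\lambda=\lambda(s)$ and $g(D):=\EE[\kappa^\ell]$. For $D\supset B(r)$ we have $g=\kappa G_s$ and $g(D)=\kappa\,\EE[g(D^*)]$.

\emph{Step 1: $g\asymp\varrho^{-\lambda}$.} If $\varrho(D)$ is bounded, Lemma \ref{mom}, applied to both colors, bounds all exponential moments of $\ell$. So $g(D)\asymp1$ in this case. Lemma \ref{radius} with $x=\log\varrho(D)$ gives
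\begin{equation}\label{step}
\kappa\,\EE[\varrho(D^*)^{-\lambda}]=\varrho(D)^{-\lambda}(1+O(\varrho(D)^{-c})).
\end{equation}
If $\lambda$ is replaced by $\lambda+\eps$, with $\eps>0$ small and $\kappa$ unchanged, the term 1 is replaced by a larger constant. Take $\eps<c$ and put $\phi_\pm=\varrho^{-\lambda}(1\mp\frac12\varrho^{-\eps})$. For a large constant $M$ and $\varrho(D)>M$, it follows that
\[
\kappa\,\EE[\phi_+(D^*)]\le\phi_+(D),\qquad\kappa\,\EE[\phi_-(D^*)]\ge\phi_-(D).
\]
Induction on $|D|$ gives $c\phi_-\le g\le C\phi_+$.

\emph{Step 2: convergence for real $s$.} Put $H=\varrho^\lambda g\asymp1$. For $\varrho(D)>M$, let $Q(D,\cdot)$ be the law of $D^*$ weighted by $\varrho(D^*)^{-\lambda}$ and normalized. By \eqref{step}, $H(D)=QH(D)+O(\varrho(D)^{-c})$.

Under $Q$, the decrements of $\log\varrho$ have uniform exponential tails, by \eqref{Xtail} and $\lambda<1/4$. They exceed $c$ with probability at least $c$, by \eqref{Xtail} and Lemma \ref{radius} at $s=0$. So the expected number of visits of $\log\varrho$ to any unit interval above $\log M$ is bounded. For $y\ge M$ and $\varrho(D)>y$, let $\nu_D^y$ be the law of the first state of the $Q$-chain with $\varrho\le y$. Summing over unit intervals gives
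\begin{equation}\label{hit}
H(D)=\nu_D^y(H)+O(y^{-c}),\qquad\nu_D^y[\varrho\le y/u]\le Cu^{-c}\quad(u\ge1).
\end{equation}

We claim that there are $K,\delta>0$ such that $\nu^y_D$ and $\nu^y_{D'}$ are at total variation distance at most $1-\delta$ whenever $\varrho(D),\varrho(D')\ge K^2y$. For large $K$, \eqref{hit} shows that each chain visits $\{Ky\le\varrho\le K^2y\}$ with probability at least $1/2$. So we may assume that $D$ and $D'$ belong to this set, and hence contain $B(8yr)$.

Run both unweighted chains in the same configuration. By RSW, with probability at least $c$ there are an open circuit around 0 in $A(6yr,8yr)$ and a closed one in $A(4yr,6yr)$. Let $E$ be the largest domain with closed boundary inside the open circuit. Then $\varrho(E)>y$, and both chains pass through $E$. Indeed, the first member not containing $\Delta E$ contains $E$, and its boundary meets $\Delta E$. This boundary is closed, so it lies inside the open circuit, and the member equals $E$.

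By Lemma \ref{mom}, with probability at least $c/2$ both chains reach $E$ within a bounded number of steps. On such trajectories the density of the $Q$-chain with respect to the unweighted chain is bounded below. Thus $\nu_D^y$ and $\nu_{D'}^y$ both dominate a fixed multiple of the same mixture of the laws $\nu_E^y$. This proves the claim.

Let $\osc(y)$ be the oscillation of $H$ on $\{\varrho\ge y\}$. An optimal coupling of $\nu_D^y$ and $\nu_{D'}^y$, together with \eqref{hit}, gives for $u\ge2$
\[
\osc(K^2y)\le(1-\delta)\osc(y/u)+C\sum_{i\ge1}u^{-ci}\osc(y/u^{i+1})+Cy^{-c}.
\]
Choose $u$ large, and then $\alpha>0$ small, so that
\[
(1-\delta)(K^2u)^\alpha+C\sum_{i\ge1}u^{-ci}(K^2u^{i+1})^\alpha<1.
\]
Induction gives $\osc(y)\le Cy^{-\alpha}$. This proves the proposition for $s\in I$.

\emph{Step 3: complex $s$.} By \eqref{abs} and Step 1, $|\varrho^{\lambda(s)}G_s|\le C\varrho^{C\delta}$ on the $\delta$-neighborhood of $I$. Let $\varrho(D)\le\varrho(D')\le4\varrho(D)$. The difference of the values of $\varrho^{\lambda(s)}G_s$ at $D$ and $D'$ is analytic in $s$, and it is $O(\varrho^{-\alpha})$ on $I$. Fix $\delta$ with $C\delta<\alpha/2$. By the two-constants theorem, the difference is $O(\varrho^{-\alpha/4})$ at every point where $I$ has harmonic measure at least $1/2$. These points form a neighborhood of $I$. Summing along $D,B(2^jr),B(2^{j+1}r),\dots$, with $2^j\asymp\varrho(D)$, completes the proof.\qed

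\section{Supercritical regime}\label{super}
Let $\PP^m$ be the product measure with parameter $1/2$ on $B(m)$ and $p$ elsewhere. We first compare $\PP_p$ with $\PP^m$ under the complex weight. We then treat the scales of order $L$ through the scaling limit.

\subsection{Russo's formula with a complex weight}
\begin{lemma}\label{stab}
For each $\sigma_0$ there are $\eps_0,C>0$ with the following property. Let $s\in\mathbb C$ and $\mu\in\mathbb R$ satisfy $|s|\le\sigma_0$ and $|\mu-\lambda(|s|)|\le\eps_0$. Assume that $|G_s(D)|\le K\varrho(D)^{-\mu}$ for all $D$. Then, for $R\le\infty$ and $1\le r\le m\le N:=\min\{R,L\}$,
\begin{align}
|\EE^m[s^{T_{r,R}}]|&\le CK(N/m)^{1/8}(r/N)^\mu,\label{s1}\\
|\EE_p[s^{T_{r,R}}]-\EE^m[s^{T_{r,R}}]|&\le CK(m/L)^{3/4}(N/m)^{1/8}(r/N)^\mu.\label{s2}
\end{align}
\end{lemma}
\begin{proof}
Write $\sigma=|s|$ and $T=T_{r,R}$, and allow $r/2<m\le N$. We work under the measure with parameter $1/2$ on $B(m)$, parameter $p'\in[1/2,p]$ on $A(m,2m)$, and $p$ elsewhere.

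Start the chain $(D_j)$ from $B(m/2)$. Stop at the first $j\ge1$ such that $\Delta D_j$ is open or $D_j\not\supset B(r)$. Put $O=D_j$, $J=j-1$ and $T'=T-T_r(O)$. If $O\supset B(r)$, then $T'$ counts the closed circuits surrounding $O$ and is determined by the sites outside $O$. Otherwise $T_r(O)=0$ and $G_s(O)=1$.

Fix a point $v$ with $m\le|v|<2m$. Let $Y$ be the maximal number of disjoint closed paths of diameter at least $m/10$ which meet $B(4m)$ and stay at distance more than $m/8$ from $v$. If $m\le100$, set $Y=|B(4m)|$ instead. A circuit around 0 which meets $B(4m)$ and is not contained in $B(m/2)$ contains such a path. Since $T_r(B(m/2))=J+T_r(O)$ by \eqref{renew},
\[
J+T_{4m,R}\le T'\le J+T_{4m,R}+Y.
\]
Define
\[
\mathcal W:=\sigma^J\varrho(O)^{-\mu}\cdot\sigma^{T_{4m,R}}\cdot\max\{1,\sigma\}^Y.
\]
We claim that
\begin{equation}\label{W}
\EE[\mathcal W]\le C(N/m)^{1/8}(r/N)^\mu.
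\end{equation}
Take $q>1$ close to 1 and $\eps_0$ small. The first two factors of $\mathcal W$ are independent, and the third has bounded moments of all orders by Lemma \ref{mom}. By H\"older's inequality it suffices to bound the $L^q$ norms of the first two.

For the first factor we may assume $B(m/2)\supset B(r)$, as it is bounded otherwise. Choose $s'$ with $\lambda(s')=q\mu$. It is close to $\sigma$, so $\sigma^q\le1+s'-c$. Let $g\asymp\varrho^{-q\mu}$ be the function from the proof of Proposition \ref{critical} for the value $s'$. Its recursion gives $\EE[g(D_i);\ell\ge i]\le(2/(1+s'))^ig(D_0)$. The event $\{j=i\}$ requires $\ell\ge i$ and that $i-1$ fair colors be closed. Hence
\[
\EE[\sigma^{qJ}\varrho(O)^{-q\mu}]\le C\sum_{i\ge1}\Big(\frac{\sigma^q}2\Big)^{i-1}\Big(\frac2{1+s'}\Big)^ig(D_0)\le C(r/m)^{q\mu}.
\]

For the second factor, put $\sigma'=\max\{\sigma^q,1.01\}$. Split the circuits into those inside $B(N)$, those outside it, and the rest. Circuits outside $B(N)$ can occur only when $N=L$. By \eqref{BK}, Lemma \ref{mom}, monotonicity in $p$ and Proposition \ref{critical},
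\[
\EE[(\sigma')^{T_{4m,R}}]\le C\,\EE_{1/2}[(\sigma')^{T_{4m,N}}]\le C(N/m)^{-\lambda(\sigma')}.
\]
We have $-\lambda(\sigma')/q\le1/8-\mu$. Indeed, if $\sigma'=\sigma^q$, the left side is close to $-\mu$. If $\sigma'=1.01$, use $\mu\le5/48+\eps_0$ and $-\lambda(1.01)<1/100$. So the second factor has norm at most $C(N/m)^{1/8-\mu}$, and \eqref{W} follows.

Conditioning on the sites outside $O$ when $O\supset B(r)$ gives $\EE[s^T]=\EE[G_s(O)s^{T'}]$. With $p'=p$ this proves \eqref{s1}.

Let $\omega^v$ and $\omega_v$ be the configuration with $v$ open and with $v$ closed. Russo's formula and the same conditioning give
\[
\frac d{dp'}\EE[s^T]=\sum_{v\in A(m,2m)\cap A(r,R)}\EE\big[G_s(O)\big(s^{T'(\omega^v)}-s^{T'(\omega_v)}\big)\big].
\]
The difference in the summand vanishes outside the event $\mathcal E_v$ of Lemma \ref{piv}. Moreover, $\mathcal W$ does not depend on the sites within distance $m/8$ of $v$. So the summand has modulus at most $2K\,\PP[\mathcal E_v]\,\EE[\mathcal W]$. Integrating over $p'\in[1/2,p]$, an interval of length $L^{-3/4}$, we obtain
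\[
|\EE^{2m}[s^T]-\EE^m[s^T]|\le CK(m/L)^{3/4}(N/m)^{1/8}(r/N)^\mu.
\]
For $m\le r$, the law of $T$ under $\PP^m$ is its law under $\PP_p$. Summing the last bound over $m/2,m/4,\dots$ gives \eqref{s2}.
\end{proof}

\subsection{Scaling limit of the passage time}
\begin{lemma}\label{limit}
For all but countably many $a>0$, the law of $T_{aL,\infty}$ under $\PP_p$ converges as $p\searrow1/2$. For all but countably many $M>1$, the law of $T_{r,Mr}$ under $\PP_{1/2}$ converges as $r\to\infty$.
\end{lemma}
\begin{proof}
Let $p(\eta)$ be the parameter in item (iii) of Section \ref{pre}. We take either $\gamma=0$, or the value of $\gamma$ for which $p(\eta)-1/2\sim\eta^{3/4}$, which exists by item (i). Fix $k$ and put $F_\eta(a,b)=\PP_{p(\eta)}[T_{a/\eta,b/\eta}\le k]$. We will show that
\begin{equation}\label{sand}
\limsup_{\eta\to0}F_\eta(a,b)\le\liminf_{\eta\to0}F_\eta(a',b')\qquad(0<a<a'<b'<b<\infty).
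\end{equation}

This implies the lemma. For $\gamma=0$, the upper and lower limits are monotone functions of $b/a$, and \eqref{sand} shows that they agree at their continuity points. For $\gamma>0$, item (ii) gives $|F_\eta(a,b)-F_\eta(a,\infty)|\le Ce^{-cb}$ for large $b$. So $F_\eta(a,\infty)$ converges at the continuity points of a monotone function of $a$. Finally, for each $\eps>0$ we have $p((1-\eps)/L)\le p\le p((1+\eps)/L)$ when $p$ is near $1/2$. Monotonicity in $p$ then gives the first assertion.

To prove \eqref{sand}, fix $\eps>0$ and take $\delta\ll\eps$. Couple configurations $\omega$ and $\tilde\omega$ with two small meshes so that, with probability close to 1, each loop of one is within $\delta$ of a loop of the other. By RSW and item (ii), with probability close to 1 all loops used below lie in a fixed large disc. So we may use Euclidean distances.

\emph{Step 1: clusters.} Fix a point $z$, and consider the loops of $\tilde\omega$ in the large disc which surround $z$ at distance at least $\eps/2$. With probability close to 1, their distances to $z$ differ pairwise by more than $2\delta$. To see this, condition on a given curve being such a loop. A loop inside it at nearly the same distance passes within $2\delta$ of the point of the curve closest to $z$. This requires an arm in the unexamined interior, of probability $O((\delta/\eps)^c)$. The expected number of the loops considered is bounded by Lemma \ref{mom}. We may therefore assume this separation for all $z$ in a fixed $\eps/10$-net of $\{|z|\le b\}$.

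Let $\mathcal K$ be an open cluster of $\omega$ of diameter at least $\eps$. We claim that some open cluster $\tilde{\mathcal K}$ of $\tilde\omega$ comes within $\eps$ of every $x\in\mathcal K$ with $|x|\le b$. If $\mathcal K$ is finite, let $\mathcal L$ be its outer boundary and $\tilde{\mathcal L}$ a matched loop. Take for $\tilde{\mathcal K}$ the open cluster along $\tilde{\mathcal L}$.

Suppose $\dist(x,\tilde{\mathcal K})>\eps$. Then $\mathcal L$ and $\tilde{\mathcal L}$ have the same winding number about $x$. So $\tilde{\mathcal L}$ is the outer boundary of $\tilde{\mathcal K}$, and $x$ lies in a hole of $\tilde{\mathcal K}$. Let $z$ be a net point next to $x$. The boundary of the hole is closer to $z$ than $\tilde{\mathcal L}$ by more than $2\delta$. Its matched loop in $\omega$ therefore surrounds $x$ and lies inside $\mathcal L$. This is impossible, since $\mathcal L$ is the innermost loop around $x$.

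If $\mathcal K$ is infinite, take for $\tilde{\mathcal K}$ the infinite cluster. A hole as above would give a loop of $\omega$ around $x$, which is again impossible.

\emph{Step 2: gaps.} Suppose the passage time of $\omega$ from radius $a$ to radius $b$ is at most $k$. By Step 1, there is a curve from radius $a+\rho_0$ to radius $b-\rho_0$ which is open in $\tilde\omega$ outside at most $k$ discs of radius $\rho_0:=C(k)\eps$. Suppose also that $\tilde\omega$ has $k+1$ disjoint closed circuits around 0 between the radii $a'$ and $b'$.

Put $\rho_{i+1}=\rho_i^{1/4}$. For some $i\le k^2$, no two centers of the discs are at a distance in $[\rho_i,\rho_{i+1})$. We can thus replace the discs by at most $k$ discs of radius $2\rho_i$ whose centers are $\rho_{i+1}$-separated. Erase the parts of the curve between visits to the same disc. Open paths do not cross the $k+1$ circuits. Hence, for some disc, the open paths by which the curve enters and leaves it are separated by two of the circuits.

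This gives six disjoint arms, two open and four closed, from radius $2\rho_i$ to radius $\rho_{i+1}/2$. The probability that this happens somewhere in the annulus is at most
\[
C\sum_{i\le k^2}\rho_i^{-2}(\rho_i/\rho_{i+1})^{35/12}=C\sum_{i\le k^2}\rho_{i+1}^{3/4}.
\]
This tends to 0 with $\eps$, which proves \eqref{sand}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\EE_p[s^{\cT}]=(p+(1-p)s)\EE_p[s^{T_{1,\infty}}]$, it suffices to study the functions
\[
f_p(s):=L^{\lambda(s)}\EE_p[s^{T_{1,\infty}}].
\]

\emph{Upper bound.} For $s$ near $[0,\infty)$, Proposition \ref{critical} allows us to apply Lemma \ref{stab} with $\mu=\operatorname{Re}\lambda(s)$. Take $r=1$, $m=L$ and $R=\infty$. This shows that the analytic functions $f_p$ are locally bounded, uniformly in $p$, on a connected neighborhood of $[0,\infty)$.

\emph{Lower bound.} Let $0\le s\le1$. If an open circuit around 0 in $A(L,2L)$ is joined to infinity, then $T_{1,\infty}\le T_{1,2L}$. FKG and monotonicity in $p$ give
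\[
\EE_p[s^{T_{1,\infty}}]\ge c\,\EE_{1/2}[s^{T_{1,2L}}]\ge cL^{-\lambda(s)}.
\]
For $s>1$, apply \eqref{s2} with $m=R=\delta L$:
\[
\EE_p[s^{T_{1,\infty}}]\ge\EE_p[s^{T_{1,R}}]\ge(c-C\delta^{3/4})R^{-\lambda(s)}.
\]
Taking $\delta$ small, we conclude that $\liminf_{p\searrow1/2}f_p(s)>0$ for every $s\ge0$.

\emph{Convergence.} By Vitali's theorem, it remains to prove that $f_p(s)$ converges for real $s<1$ close to 1. Write $\lambda=\lambda(s)$, which is then small and positive.

Let $1\le r\le m\le L$. Let $O$ now be the largest domain with $\Delta O$ open and contained in $B(m)$. Let $T'$ be the maximal number of disjoint closed circuits surrounding $O$. Neither depends on $r$. By RSW, $\PP^m[\CR(O)\le x]\le C(x/m)^{c_1}$ for $x\ge1$, and we take $s$ so that $\lambda<c_1/2$. Conditioning on the exterior of $O$,
\[
\EE^m[s^{T_{r,\infty}}]=\EE^m[s^{T'}G_s(O);\,O\supset B(r)]+O((r/m)^{c_1}).
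\]
Insert Proposition \ref{critical}, and use $s^{T'}\le1$ and the tail bound for $\CR(O)$. We get
\[
\EE^m[s^{T_{r,\infty}}]=\mathcal B_r(s)(r/m)^\lambda\big(\Xi+O((r/m)^c)\big),
\]
where $\Xi:=\EE^m[s^{T'}(m/\CR(O))^\lambda;\,O\ne\emptyset]$ does not depend on $r$. Define
\[
\Theta_r:=(L/r)^\lambda\,\EE_p[s^{T_{r,\infty}}]/\mathcal B_r(s).
\]
With $m=\delta L$, \eqref{s2} gives $\Theta_r=\delta^{-\lambda}\Xi+O(\delta^{-\lambda}(r/m)^c+\delta^{5/8})$. Therefore, for $1/L\le a\le\delta$,
\[
|\Theta_1-\Theta_{aL}|\le C\delta^{-\lambda}(a/\delta)^c+C\delta^{5/8}.
\]
The right side is as small as we wish if first $\delta$ and then $a$ is chosen small.

By Proposition \ref{critical}, $\mathcal B_r(s)=M^\lambda\EE_{1/2}[s^{T_{r,Mr}}]+O(M^{-c})$ uniformly in $r$. By Lemma \ref{limit}, $\mathcal B_r(s)$ thus has a positive limit as $r\to\infty$. Using Lemma \ref{limit} again, $\Theta_{aL}$ converges as $p\searrow1/2$ for arbitrarily small $a$. Hence $\Theta_1$ converges, and so does $f_p(s)=\mathcal B_1(s)\Theta_1$.

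Set $\mathcal A(s)=\frac{1+s}2\lim f_p(s)$. It is positive on $[0,\infty)$, so it has no zeros in a smaller neighborhood.\qed

\subsection{Proof of Corollary \ref{cor}}
Uniformly for complex $t$ near 0,
\[
\log\EE_p[e^{t\cT}]=-\lambda(e^t)\log L+\log\mathcal A(e^t)+o(1).
\]
Cauchy's formula gives (i). Taking $t=iu/\sqrt{a_2\log L}$ gives (ii). For (iii), write $\EE_p[s^{\cT}]=L^{-\lambda(s)}\mathcal A_p(s)$, where $\mathcal A_p\to\mathcal A$ near 0, and differentiate $k$ times at 0. The leading term arises when all derivatives fall on $L^{-\lambda(s)}$, and $-\lambda'(0)=3/(8\pi)$.

For (iv), put $\sigma=2\cos\alpha$. Then $-\sigma\lambda'(\sigma)=\frac3{2\pi^2}\alpha\cot\alpha$. As a function of $\sigma\in[0,\infty)$, this increases from 0 to $\infty$ and has positive derivative. So $\sigma$ is well defined and bounded, and $V\asymp k\asymp\sigma\log L$.

Let $s=\sigma e^{i\phi}$ with $|\phi|\le\pi$. Then $|1+s|-1\le s':=\sigma-c\sigma\phi^2$, where $c$ may be taken as small as we like. By \eqref{abs} and Proposition \ref{critical}, Lemma \ref{stab} applies with $\mu=\lambda(s')$. Consequently,
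\[
|\EE_p[s^{\cT}]|\le CL^{-\lambda(s')}\le CL^{-\lambda(\sigma)}e^{-cV\phi^2}.
\]
Substitute $\phi=u/\sqrt V$ in
\[
\PP_p[\cT=k]=\frac{\sigma^{-k}}{2\pi}\int_{-\pi}^\pi\EE_p[(\sigma e^{i\phi})^{\cT}]e^{-ik\phi}\,d\phi.
\]
For fixed $u$, Theorem \ref{main} and Taylor's formula show that the integrand is asymptotic to $\mathcal A(\sigma)L^{-\lambda(\sigma)}e^{-u^2/2}$. Dominated convergence gives (iv).\qed

\section{Upper tail}\label{upper}
We prove Theorem \ref{tail}. The circuits that matter lie between the radii $k/\log L$ and $Lk/\log L$. There their spacing goes from one lattice step to the correlation length, so the range of scales is $L$ whatever the value of $k$.

A \textbf{polar rectangle} is the image of an axis-parallel rectangle under the exponential map. If the latter is small, the polar rectangle is nearly a Euclidean rectangle of the same aspect ratio. Its passage times then lie between those of Euclidean rectangles with slightly changed aspect ratios, whose orientations may be taken from a finite set. So item (iv) of Section \ref{pre} applies uniformly to such polar rectangles of large lattice size, with an arbitrarily small loss in the aspect ratio. Fix a small $\eps>0$.

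\subsection{The upper bound}
For large $\tau$, define $\mu$ by $\EE[e^{-\mu Z_1}]=e^{-\tau-1}$. Then $\mu\sim3\tau^2/(2\pi^2)$ as $\tau\to\infty$. Fix $\tau$ so that $\mu\le(1+\eps)3\tau^2/(2\pi^2)$. By \eqref{long} and Markov's inequality,
\begin{equation}\label{mgf}
\sum_{j\ge0}e^{\tau j}\PP[\mathcal N(x)\ge j]\le2e^{\pi\mu x}.
\end{equation}
Put
\[
M=\Big\lfloor\frac{2\pi^2k}{3\tau\log L}\Big\rfloor,\qquad w=\frac{2\pi}M,
\]
and note that $M\to\infty$. Let $x$ and then $A$ be large constants. Divide the complement of $B(AM)$ into $M$ sectors of angle $w$. Let $\mathcal F_i$ be the family of paths inside the $i$th sector which cross it from side to side.

At most $CAM=o(k)$ disjoint circuits around 0 meet $B(AM)$, since each of them meets a fixed radius or the boundary of this disc. Every other circuit crosses every sector. The sectors are independent, so with $\sigma=e^\tau$ in the definition of $\Phi$,
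\begin{equation}\label{sectors}
\PP_p[\cT\ge k]\le\prod_{i=1}^Me^{-\tau(k-o(k))}\,\Phi(\mathcal F_i).
\end{equation}

Cut a sector along the circles of radii $r_l=AMe^{lxw}$, $l\ge0$. A crossing either stays in one piece or comes within distance 1 of one of the cuts. We bound $\Phi$ for each of these subfamilies and multiply, using \eqref{BK}.

There are at most $1+(\log L)/(xw)$ indices with $r_l<ML$. For these we may replace $p$ by $1/2$. By Lemma \ref{mom}, the crossings near a cut contribute a factor $C(\tau)$ which does not depend on $x$. The crossings inside a piece contribute at most $3e^{\pi\mu(x+1)}$ when $A$ and $M$ are large. This follows from \eqref{mgf}, with uniform integrability provided by Lemma \ref{mom}.

For $r_l\ge ML$, the crossings have diameter at least $r_l/M\ge L$. By Lemma \ref{mom}, these indices together contribute to $\log\Phi$ at most
\[
C\sum_{l:\,r_l\ge ML}e^{-cr_l/(ML)}\le C(\tau,x)M.
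\]
Thus, for $x$ large and then $L$ large,
\[
\log\Phi(\mathcal F_i)\le(1+\eps)\frac{\pi\mu\log L}w\le(1+\eps)^2\,\frac{3\tau^2M\log L}{4\pi^2}.
\]
Inserting this and the value of $M$ into \eqref{sectors} gives
\begin{equation}\label{ub}
\log\PP_p[\cT\ge k]\le-\big(2-(1+\eps)^2-o(1)\big)\frac{\pi^2k^2}{3\log L}.
\end{equation}

\subsection{The lower bound}
Fix an integer $j\ge1/\eps$. Choose $K'$ with $\PP[\mathcal N(K'/2)\ge j]>3/4$, and then a large constant $K$. Take $w\sim(1-2\eps)j(\log L)/k$ such that $2\pi/(Kw)$ is an integer. Note that $w\to0$.

Consider the $\lceil k/j\rceil$ consecutive annuli with radii $w^{-1}L^\eps e^{lw}$, $l\ge0$. Their widths lie between $L^\eps$ and $L^{1-\eps+o(1)}$. Divide each annulus into cells of angle $Kw$, and attach to each cell a polar rectangle of angle $K'w$ on either side. Call the cell \textbf{good} if the following two conditions hold:
\begin{itemize}
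\item the radial passage time across the enlarged cell is at least $j$;
\item the angular passage time across each attached rectangle is at least $j$.
\end{itemize}
A path crossing the annulus from a good cell either stays in the enlarged cell or traverses an attached rectangle. In both cases it has at least $j$ closed sites. So $\cT\ge k$ if all cells are good.

All these rectangles have diameter $o(L)$. By Lemma \ref{piv} and Russo's formula, changing the parameter from $1/2$ to $p$ changes the relevant probabilities for Euclidean rectangles by $o(1)$. By \eqref{thin} and FKG, for large $K$ each cell is therefore good with probability at least
\[
\exp\big(-(1+\eps)K\pi j(j+1)/6\big).
\]
There are $\lceil k/j\rceil\,2\pi/(Kw)$ cells, and being good is preserved by closing sites. Another application of FKG gives
\begin{equation}\label{lb}
\log\PP_p[\cT\ge k]\ge-\Big(\frac{(1+\eps)^2}{1-2\eps}+o(1)\Big)\frac{\pi^2k^2}{3\log L}.
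\end{equation}
Letting $\eps\to0$ in \eqref{ub} and \eqref{lb} proves Theorem \ref{tail}.\qed

\end{document}
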